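\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eP}{\mathbb{P}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iR}{\mathcal{R}}
\newcommand{\iX}{\mathcal{X}}
\newcommand{\test}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
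\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assume}{Assumption}

\title{Adaptive dynamics of a fragmented population without rare mutations: The canonical diffusion with jumps in a single limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $K$ patches of $N$ individuals whose traits evolve by Moran resampling with selection, by mutations of rate $\gamma$ and size $\eps$, and by migration at rate $\gamma\eps^2$. By letting $\gamma\to0$, then $K\to\infty$, then $\eps\to0$, Lambert, Leman, Morlon and Tchouanti derived from this model a canonical equation of adaptive dynamics, which is a McKean--Vlasov diffusion with jumps.

We show that, under their hypotheses on the rates, the individual-based model converges directly to this equation along every sequence such that $K\to\infty$, $\eps\to0$ and $\gamma\eps^2\to0$. The mutation rate may thus be constant, or even diverge. Apart from degenerate cases, the condition $\gamma\eps^2\to0$ is also necessary.

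For smooth rates and mutation steps with a third moment, the weak error is $O(\eps+\gamma\eps^2+1/K)$, and each of the three terms is optimal. Under the scaling of selection and migration that keeps the coefficients of the canonical equation bounded, this estimate is uniform in $N$. The canonical diffusion with jumps therefore requires neither rare mutations nor small patches.
\end{abstract}

\section{Introduction}

Models of trait evolution over long periods usually summarize a population by a single trait value, which moves under selection and genetic drift. A basic question is to determine when this summary is justified by the births, deaths and mutations of individuals.

Quantitative genetics follows the mean of a polymorphic population, at the price of an assumption on the shape of the trait distribution \cite{Lan76}. Adaptive dynamics instead assumes that each mutant is lost or fixed before the next one appears. For small mutation steps, this leads to an ordinary differential equation in large populations \cite{DL96}, and to the canonical diffusion of Champagnat \& Lambert \cite{CL07} in finite ones. The assumption of rare mutations has often been questioned \cite{WG05}.

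Lambert, Leman, Morlon \& Tchouanti \cite{LLMT25} extended the second approach to $K$ patches of size $N$ linked by migration. They first send the mutation and migration scale $\gamma$ to $0$ (their Proposition~3.1), then $K$ to infinity (Theorem~4.1), and finally the mutation size $\eps$ to $0$, with migration slowed by a factor $\eps^2$ (Theorem~5.1). The outcome is a canonical diffusion with jumps, the jumps being fixations of migrants drawn from the global trait distribution. Since the limits are taken one after the other, these results do not say how small $\gamma$ has to be for given $K$ and $\eps$.\\

Our first result, Theorem~\ref{th:one}, answers this question. The individual-based model converges to the canonical diffusion with jumps as soon as
\[
K\to\infty,\qquad \eps\to0,\qquad \gamma\eps^2\to0,
\]
and the last condition cannot be weakened. This range includes $\gamma=1$ and $\gamma\to\infty$, where mutations overlap and there is no trait substitution sequence.

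Our second result, Theorem~\ref{th:rate}, is a non-asymptotic version for smooth rates. It bounds the weak error by $C(\eps+\gamma\eps^2+1/K)$, for the global trait distribution and for the joint law of finitely many patches at finitely many times. The bound is optimal in each parameter. The constant involves $N$ only through $N$ times the relative fitness and $N$ times the migration kernel, which are the quantities that enter the canonical equation. When these stay bounded, the patch size may grow at any speed.\\

The closest simultaneous limits that we know of concern a single large population and the deterministic canonical equation. Baar, Bovier \& Champagnat \cite{BBC17} obtain it in one step with rare mutations. Champagnat \& Hass \cite{CH23} obtain it with $\gamma=1$ in a Moran model of size $N\to\infty$, with fixed selection and for a range of $\eps$ below $N^{-2}$. Neither limit contains genetic drift or migration. The article \cite{LLMT25} also refers to a companion work relating quantitative genetics to adaptive dynamics, which we have not been able to consult.

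Our proofs correct the test functions so that they become almost invariant under the fast dynamics. This principle is classical, see \cite{PSV77}, and \cite{AP26} for a recent use of such invariants in population genetics. Here the fast dynamics have to be controlled in two different situations: a cloud of nearby traits created by mutation, and a contest between two distant traits created by migration. We treat both with one explicit reweighting of the individuals, built from Kimura's fixation formula \cite{Kim62}. It is exactly invariant in mean on every state with at most two traits. Its defect on other states is bounded by a three-point measure of diversity, which we show to be of second order, uniformly in $N$. The term $1/K$ then comes from an expansion along the limiting flow, as in \cite{MMW15,CST22}.\\

Section~\ref{sec:model} describes the model and its limit. Section~\ref{sec:one} states the convergence criterion, and Section~\ref{sec:rate} the error bounds. All proofs are gathered in Section~\ref{sec:proofs}.

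\section{Modeling assumptions}\label{sec:model}

Patch $\ell\in\{1,\dots,K\}$ is located at $r_\ell=\ell/K$ and contains $N\ge2$ individuals with traits in $\R^d$. Let $\iX=[0,1]\times\R^d$. We use the model of \cite{LLMT25}, with resampling rate $c$, mutation rate $\gamma\theta$ and migration rate $\gamma\eps^2\lambda/K$, where $\gamma>0$ and $\eps\in(0,1]$. We set
\[
\omega=\gamma\eps^2
\]
and accelerate time by $1/\omega$ once and for all. The transitions are then the following.
\begin{itemize}
\item \textbf{Resampling.} For each ordered pair of individuals of patch $\ell$, with traits $x$ and $y$, the first takes the trait of the second at rate $c(r_\ell,x,y)/\omega$.
\item \textbf{Mutation.} In patch $\ell$, each individual trait $x$ becomes $x+\eps h$ at rate $\theta(r_\ell,x)/\eps^2$, where $h$ has the centered law $m(r_\ell,x,dh)$.
\item \textbf{Migration.} For each individual with trait $x$ in patch $\ell$ and each individual with trait $y$ in a patch $\ell'\ne\ell$, the first takes the trait of the second at rate $\lambda((r_\ell,x),(r_{\ell'},y))/K$.
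\end{itemize}
At time $0$, patch $\ell$ is monomorphic with a deterministic trait $x^\ell_0$. We write $\eta^\ell_t$ for the empirical probability distribution of its traits, and
\[
\nu_t=\frac1K\sum_{\ell=1}^K\delta_{r_\ell}\otimes\eta^\ell_t\in\iM_1(\iX).
\]
The space $\iM_1(\iX)$ of probability measures carries the weak topology. The diversity of a patch is measured by
\[
V(\eta)=\iint\rho(x-y)\,\eta(dx)\eta(dy),\qquad \rho(z)=\frac{|z|^2}{1+|z|^2},
\]
and the smallness of mutations by
\[
\heps=\sup_{(r,x)\in\iX}\int|h|^2\,(\eps|h|\wedge1)\,m(r,x,dh).
\]
If the moments of order $2+\beta$ of $m$ are bounded, with $0<\beta\le1$, then $\heps\le C\eps^\beta$.\\

We now recall the limit. Let $\Sigma(r,x)$ be the covariance matrix of $m(r,x,\cdot)$. The relative fitness and the fixation probability of $y$ against $x$ are
\[
\Fit(r,y,x)=\log\frac{c(r,x,y)}{c(r,y,x)},\qquad \alpha(r,y,x)=\Big(\sum_{k=0}^{N-1}e^{-k\Fit(r,y,x)}\Big)^{-1}.
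\]
With $\nabla_2$ denoting the gradient in $y$, put
\[
a=\theta\Sigma,\qquad b(r,x)=\frac{N-1}2\,a(r,x)\nabla_2\Fit(r,x,x),\qquad \Lambda(r,x,r',y)=N^2\lambda((r,x),(r',y))\,\alpha(r,y,x).
\]
For a function $\test$ and a finite signed measure $\mu$ on $\iX$, define
\[
\iA\test=b\cdot\nabla_x\test+\tfrac12\,a:\nabla_x^2\test,\qquad
\iB_\mu\test(r,x)=\int\Lambda(r,x,r',y)\big[\test(r,y)-\test(r,x)\big]\mu(dr',dy).
\]
The limiting trait distribution solves
\begin{equation}\label{eq:xi}
\la\xi_t,\test\ra=\la\xi_0,\test\ra+\int_0^t\la\xi_s,(\iA+\iB_{\xi_s})\test\ra\,ds,\qquad\test\in\iC^\infty_c(\iX).
\end{equation}
The \emph{canonical diffusion with jumps} at site $r$, driven by $\xi$, is the Markov process with generator $\iA+\iB_{\xi_t}$, with $r$ frozen. If $a=\sigma\sigma^T$, it follows
\[
dX_t=b(r,X_t)\,dt+\sigma(r,X_t)\,dB_t
\]
between its jumps, and jumps from $x$ to $dy$ at rate $\int_{r'}\Lambda(r,x,r',y)\,\xi_t(dr',dy)$. We denote by $\iN_\mu$ the neutral counterpart of $\iA+\iB_\mu$, obtained by replacing $b$ with $0$ and $\alpha$ with $1/N$.

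\section{The canonical diffusion with jumps in a single limit}\label{sec:one}

In this section $N,c,\theta,m,\lambda$ are fixed and satisfy the following.

\begin{assume}\label{ass:one}
The functions $c>0$, $\theta\ge0$, $\lambda\ge0$ and $a$ are bounded and continuous, and so is the gradient of $c$ in the traits. The laws $m(r,x,\cdot)$ are uniformly square integrable. The drift $b$ and a square root $\sigma$ of $a$ are Lipschitz in $x$, uniformly in $r$.
\end{assume}

This is implied by the hypotheses under which the three successive limits are taken in \cite{LLMT25} (Assumptions 1, 2, 5 and 6 there). Note that $c$ need not be bounded below, $b$ may be unbounded, and $a$ may be degenerate.

Equation \eqref{eq:xi} then has a unique solution in $\iC([0,T],\iM_1(\iX))$, see \cite[Section 6.3]{LLMT25}. Let us recall why. Given a continuous curve $(\mu_t)$ in $\iM_1(\iX)$, the martingale problem for $\iA+\iB_{\mu_t}$ is well posed, since it describes a Lipschitz diffusion with jumps at bounded rate. Every continuous probability-valued solution of the corresponding forward equation is the family of marginals of a solution of this martingale problem \cite{Kur98,Kur11}. Hence \eqref{eq:xi} is equivalent to
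\begin{equation}\label{eq:mild}
\la\xi_t,\test\ra=\la\xi_0,P_t\test\ra+\int_0^t\la\xi_s,\iB_{\xi_s}P_{t-s}\test\ra\,ds,
\end{equation}
where $P$ is the semigroup of $\iA$. Picard iteration and Gronwall's lemma in total variation give existence and uniqueness.

We also need a notion of dominant trait for a polymorphic patch. An unsuccessful migrant shifts the mean trait by a quantity of order one during a very short time, and such spikes are incompatible with the Skorohod topology. We therefore define $D^\ell_t$ as the mean of $\eta^\ell_t$ when $V(\eta^\ell_t)\le\sqrt\omega$, and keep $D^\ell$ at its previous value as long as $V(\eta^\ell_t)>\sqrt\omega$.

\begin{theorem}\label{th:one}
Let Assumption~\ref{ass:one} hold and let $T>0$. Consider any sequence of parameters $(K,\gamma,\eps)$ with $K\to\infty$ and $\eps\to0$. Suppose that $\nu_0\to\xi_0$, and that $\ell_1,\dots,\ell_J$ are distinct patches with $(r_{\ell_j},x_0^{\ell_j})\to(r^j,x^j)$. Let $\xi$ solve \eqref{eq:xi}, and let $X^1,\dots,X^J$ be independent canonical diffusions with jumps driven by $\xi$, at the sites $r^j$ and started from the $x^j$.
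\begin{enumerate}
\item[(i)] If $\gamma\eps^2\to0$, then $(D^{\ell_1},\dots,D^{\ell_J},\nu)$ converges in law to $(X^1,\dots,X^J,\xi)$ in the Skorohod space $\D([0,T],(\R^d)^J\times\iM_1(\iX))$. For each $t$ and $j$, the largest distance from $D^{\ell_j}_t$ to a trait present in patch $\ell_j$ at time $t$ tends to $0$ in probability.
\item[(ii)] Conversely, $\gamma\eps^2\to0$ follows from either of the two conditions below.
\begin{enumerate}
\item[(a)] $V(\eta^{\ell_1}_t)\to0$ in probability for each $t\le T$, and $a(r^1,x^1)\ne0$.
\item[(b)] $\nu_t\to\xi_t$ in probability for each $t\le T$, and selection acts on $\xi_0$, in the sense that $\la\xi_0,(\iA+\iB_{\xi_0}-\iN_{\xi_0})\test\ra\neq0$ for some $\test\in\iC_c^\infty(\iX)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For example, selection acts on $dr\otimes\delta_{x_0}$ whenever $b(\cdot,x_0)$ is not identically zero. Part (i) extends to random monomorphic initial data converging in law, by Skorohod's representation theorem and conditioning.

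The quantity $\gamma\eps^2$ is the order of the mutational variance accumulated along a lineage during one coalescence time of a patch. The theorem says that this variance has to be small, while the number of mutations that produce it is irrelevant.

\section{Rate of convergence and large patches}\label{sec:rate}

We now let all the ingredients of the model vary, including $N$, within the following class.

\begin{assume}\label{ass:rate}
There are constants $(L_k)_{k\ge0}$ such that $c\ge1/L_0$, $\theta\le L_0$, $\int|h|^2m(r,x,dh)\le L_0$, and for each $k\geq0$ the derivatives of order $k$ in the traits of
\[
c,\qquad N\,\Fit,\qquad N\lambda,\qquad\sigma
\]
are bounded by $L_k$, where $a=\sigma\sigma^T$.
\end{assume}

For fixed $N$, this amounts to smoothness and a lower bound on $c$. For large $N$, it is the usual scaling of weak selection and migration, under which $b$ and $\Lambda$ remain of order one. Only finitely many $L_k$ are used. No regularity in the positions is needed, because we start \eqref{eq:xi} from $\nu_0$, which charges finitely many sites.

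Let $\|\test\|_k$ be the largest uniform norm of $\test$ and of its derivatives in the traits up to order $k$. For a signed measure, let $\|\mu\|_{-k}=\sup\{\la\mu,\test\ra:\|\test\|_k\le1\}$. Finally, set
\[
\iE=\heps+\gamma\eps^2+\frac1K .
\]

\begin{theorem}\label{th:rate}
Let Assumption~\ref{ass:rate} hold, and let $\xi$ solve \eqref{eq:xi} with $\xi_0=\nu_0$. For $t\le T$, $\ell\le K$ and $\|\test\|_4\le1$,
\begin{equation}\label{eq:global}
\E V(\eta^\ell_t)\le C\gamma\eps^2,\qquad
\big|\E\la\nu_t-\xi_t,\test\ra\big|\le C\iE,\qquad
\E\big|\la\nu_t-\xi_t,\test\ra\big|\le C\big(\iE+K^{-1/2}\big).
\end{equation}
Let $\ell_1,\dots,\ell_J$ be distinct, and let $X^j$ be the canonical diffusion with jumps at site $r_{\ell_j}$, driven by $\xi$ and started from $x_0^{\ell_j}$. For $0<t_1<\dots<t_n\le T$ and $\|f_{ji}\|_4\le1$,
\begin{equation}\label{eq:local}
\bigg|\E\prod_{j=1}^J\prod_{i=1}^n\la\eta^{\ell_j}_{t_i},f_{ji}\ra-\prod_{j=1}^J\E\prod_{i=1}^nf_{ji}(X^j_{t_i})\bigg|\le C\iE .
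\end{equation}
The constant $C$ depends only on $(L_k)$, $d$, $T$, $J$ and $n$. It does not depend on $N$, $K$, $\gamma$, $\eps$ or the initial traits.
\end{theorem}

With bounded third moments, $\iE\le C(\eps+\gamma\eps^2+1/K)$. In particular, the bound is of the same order for $\gamma=1/\eps$ as for $\gamma\to0$. The next statement shows that it cannot be improved.

\begin{prop}\label{prop:sharp}
Let $e$ be any one of $\eps$, $\gamma\eps^2$ and $1/K$. There exist a fixed model satisfying Assumption~\ref{ass:rate} with bounded steps $h$, a choice of initial traits, and $c_0>0$, such that
\[
\sup_{t\le T}\ \sup_{\|\test\|_4\le1}\big|\E\la\nu_t-\xi_t,\test\ra\big|\ge c_0\,e
\]
whenever $\eps+\gamma\eps^2+1/K$ is small enough.
\end{prop}

Since Theorem~\ref{th:rate} is uniform in $N$, it also yields a canonical equation for large patches. Let
\[
\kappa(u)=\frac{u}{1-e^{-u}},\qquad\kappa(0)=1,
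\]
which is smooth and positive on $\R$.

\begin{cor}\label{cor:N}
Under Assumption~\ref{ass:rate}, suppose that $S=N\Fit$, $\lambda_0=N\lambda$ and $a$ do not depend on $N$. Then Theorem~\ref{th:rate} holds, with $\iE+1/N$ in place of $\iE$, for the canonical diffusion with jumps with coefficients
\[
a,\qquad b(r,x)=\tfrac12\,a(r,x)\nabla_2S(r,x,x),\qquad\Lambda(r,x,r',y)=\lambda_0((r,x),(r',y))\,\kappa(S(r,y,x)).
\]
\end{cor}

Thus the four limits $N\to\infty$, $K\to\infty$, $\eps\to0$ and $\gamma\eps^2\to0$ can be taken at arbitrary relative speeds. We make no claim about large patches with unbounded $N\Fit$, or about uniformity in $T$.

\section{Proofs}\label{sec:proofs}

For fixed parameters, the model is a pure-jump Markov process with bounded rates. We write $\iL$ for its generator, and call \emph{drift} of a process the density of its compensator. Each transition affects a single patch. The position of a patch is dropped from the notation when it is fixed. We will use that $\rho$ has bounded derivatives, that $\rho(z)\le|z|^2\wedge1\le2\rho(z)$, and that
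\[
\rho(z+z')\le2\rho(z)+2\rho(z'),\qquad|\nabla\rho|\le2\sqrt\rho .
\]
Since mutation steps are centered, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac{\theta(x)}{\eps^2}\int\big[g(x+\eps h)-g(x)\big]m(x,dh)=\tfrac12\,a(x):\nabla^2g(x)+O(\|g\|_3\,\heps),
\end{equation}
and the left-hand side is $O(\|g\|_2)$.

\subsection{Diversity within a patch}

For a triple $\mathbf x=(x_1,x_2,x_3)$ of traits, let $\rho^-(\mathbf x)$ be the minimum and $\rho^+(\mathbf x)$ the sum of the three numbers $\rho(x_i-x_j)$, $i<j$. Our three-point measure of diversity is
\[
W(\eta)=\int w\,d\eta^{\otimes3},\qquad w=\rho^-\rho^+ .
\]

\begin{prop}\label{prop:VW}
Consider $N$ initially equal traits, with empirical distribution $\eta_t$, which evolve with predictable rates as follows, for some $L\ge1$. Individual $u$ copies individual $v$ at rate $c_{uv}/\omega$, where
\begin{equation}\label{eq:cuv}
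1/L\le c_{uv}\le L,\qquad c_{uv}\le e^{L/N}c_{vu}.
\end{equation}
Each individual mutates at rate at most $L/\eps^2$, by a step $\eps h$ whose conditional law is centered and satisfies $\E|h|^2\le L$ and $\E[|h|^2(\eps|h|\wedge1)]\le\heps$. Each individual is given an arbitrary new trait (migration) at rate at most $L$. Then for all $t\ge0$, with $C=C(L,d)$,
\[
\E V(\eta_t)\le C\,(t\wedge\omega),\qquad \E W(\eta_t)\le C\omega\,(\omega+\heps).
\]
If \eqref{eq:cuv} is weakened to $c_{uv}\le L$ and $|c_{uv}-c_{vu}|\le L/N$, then $\E V(\eta_t)\le Cte^{Ct/\omega}$.
\end{prop}

\begin{proof}
Fix a time $s$, and give each individual its own label at that time. Labels are copied at resampling events, and are left unchanged by mutation and by migration. For $t\ge s$, write the trait of individual $u$ as $x_u=x_u^\circ+z_u$, where $x^\circ_u$ is the trait that its label had at time $s$. We call $(x_u^\circ,z_u)$ the type of $u$.

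For $p\in\{2,3\}$, an \emph{admissible kernel} is a bounded symmetric function $k\ge0$ of $p$ types which vanishes when two of them coincide. We write $[k]_t=N^{-p}\sum k$, where the sum runs over the $p$-tuples of individuals at time $t$.

\emph{Step 1: the initial diversity is forgotten.} Let $n_i$ be the number of individuals with label $i$. Let $q=e^{-L/N}$ and $\Psi(n)=1-q^n$, so that
\[
e^{-L}(1-q)n\le\Psi(n)\le(1-q)n\qquad(0\le n\le N).
\]
For a set $I$ of two or three labels, consider $Y=\prod_{i\in I}\Psi(n_i)$. Take two individuals $u,v$ with labels $i\ne j$. The two resampling events between them contribute to the drift of $\Psi(n_i)$ the amount
\[
\omega^{-1}(1-q)\,q^{n_i-1}\,(q\,c_{vu}-c_{uv})\le0 .
\]
If both $i$ and $j$ belong to $I$, the increment of $\Psi(n_i)\Psi(n_j)$ also contains the product of the two increments. For either event this product equals $-(1-q)^2q^{n_i+n_j-1}\le-e^{-L}(1-q)^2$. There are $n_in_j$ such pairs $u,v$, so the drift of $Y$ is at most $-c_1Y/\omega$, with $c_1=2e^{-L}/L$. Hence
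\[
\E\Big[\prod_{i\in I}n_i(t)\,\Big|\,\mathcal F_s\Big]\le e^{3L}e^{-c_1(t-s)/\omega}.
\]
Grouping the tuples according to their labels, we obtain
\begin{equation}\label{eq:forget}
\E[\rho(x_1^\circ-x_2^\circ)]_t\le Ce^{-c_1(t-s)/\omega}\,\E V(\eta_s),\qquad
\E[w(\mathbf x^\circ)]_t\le Ce^{-c_1(t-s)/\omega}\,\E W(\eta_s).
\end{equation}

\emph{Step 2: a bound on the effect of resampling.} Let $k$ be admissible. Given a pair $\{u,v\}$, let $k_u$, $k_v$ and $k_{uv}$ be the parts of the sum $[k]$ that involve $u$ but not $v$, $v$ but not $u$, and both. When $u$ copies $v$, $[k]$ changes by $k_v-k_u-k_{uv}$. The resampling drift of $[k]$ is therefore
\[
\frac1\omega\sum_{\{u,v\}}\big\{(c_{uv}-c_{vu})(k_v-k_u)-(c_{uv}+c_{vu})k_{uv}\big\}.
\]
We have $|c_{uv}-c_{vu}|\le C/N$, $\sum(k_u+k_v)\le3N[k]$ and $\sum k_{uv}\le3[k]$. Thus
\begin{equation}\label{eq:crude}
\big|\text{resampling drift of }[k]\big|\le C[k]/\omega .
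\end{equation}

\emph{Step 3: the bound on $V$.} The process $[\rho(z_1-z_2)]$ vanishes at time $s$, and mutation and migration contribute at most $C$ to its drift. By \eqref{eq:crude} and Gronwall's lemma,
\begin{equation}\label{eq:z}
\E[\rho(z_1-z_2)]_t\le C(t-s)e^{C(t-s)/\omega}.
\end{equation}
For $s=0$ the left-hand side is $\E V(\eta_t)$. This proves the last assertion, since Step 1 has not been used. In general, $\rho(x_1-x_2)\le2\rho(x_1^\circ-x_2^\circ)+2\rho(z_1-z_2)$, so that
\[
\E V(\eta_t)\le Ce^{-c_1(t-s)/\omega}\,\E V(\eta_s)+C(t-s)e^{C(t-s)/\omega}.
\]
Choose $M=M(L,d)$ so that the first coefficient is at most $1/2$ when $t-s=M\omega$. Iterating over intervals of length $M\omega$ gives $\E V(\eta_t)\le C\omega$ for all $t$. Together with \eqref{eq:z} for $s=0$ and $t\le\omega$, this gives $\E V(\eta_t)\le C(t\wedge\omega)$.

\emph{Step 4: the bound on $W$.} From $\rho^\pm(\mathbf x)\le2\rho^\pm(\mathbf x^\circ)+2\rho^+(\mathbf z)$ we deduce
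\begin{equation}\label{eq:split}
w(\mathbf x)\le4w(\mathbf x^\circ)+k,\qquad k:=\min\Big\{w(\mathbf x),\ 8\rho^+(\mathbf z)\big(\rho^+(\mathbf x^\circ)+\rho^+(\mathbf z)\big)\Big\}.
\end{equation}
The first term of the minimum makes $k$ admissible, and the second gives $[k]_s=0$. We bound the mutation and migration drifts of $k$, evaluated at three distinct individuals.

After the first of them has received a migrant, $k\le w\le3\rho(x_2-x_3)$, whatever the new trait is. By symmetry, the migration drift of $k$ is at most $C\rho^+(\mathbf x)$.

Next, $k$ is the minimum of four functions, each of which is a positive combination of products $\rho'\rho''$. Here $\rho'$ and $\rho''$ are of the form $\rho(x_i-x_j)$, $\rho(x^\circ_i-x^\circ_j)$ or $\rho(z_i-z_j)$. The drift of a minimum is at most the drift of a function that attains it. The mutation drift of a factor $\rho'$ is at most $C$, and its increment under a step $\eps h$ satisfies
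\[
(\Delta\rho')^2\le C\rho'\,\eps^2|h|^2+C(\eps|h|\wedge1)^4 .
\]
Since $\Delta(\rho'\rho'')=\rho'\Delta\rho''+\rho''\Delta\rho'+\Delta\rho'\Delta\rho''$, the mutation drift of $\rho'\rho''$ is at most $C(\rho'+\rho''+\heps)$.

Summing over triples and using \eqref{eq:crude}, we see that the drift of $[k]$ is at most
\[
C[k]/\omega+C\big(V(\eta)+[\rho(x_1^\circ-x_2^\circ)]+[\rho(z_1-z_2)]+\heps\big).
\]
For any fixed $M$ and $t\in[s,s+M\omega]$, the second term has expectation at most $C_M(\omega+\heps)$, by Step 3, \eqref{eq:forget} and \eqref{eq:z}. Hence $\E[k]_t\le C_M\,\omega(\omega+\heps)$ on this interval, and \eqref{eq:forget} and \eqref{eq:split} yield
\[
\E W(\eta_t)\le Ce^{-c_1(t-s)/\omega}\,\E W(\eta_s)+C_M\,\omega(\omega+\heps).
\]
We conclude by choosing $M$ large and iterating as in Step 3.
\end{proof}

\subsection{Weighting individuals by their chances of fixation}

For a function $G$ of a measure, $DG(\eta)[\mu]$ and $D^2G(\eta)[\mu,\mu']$ denote its directional derivatives. The following lemma explains the role of $V$ and $W$.

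\begin{lemma}\label{lem:geom}
Let $G$ be twice continuously differentiable on finite-dimensional simplices of $\iM_1(\R^d)$. Suppose that $DG(\eta)[\mu]=\la\mu,g_\eta\ra$ for measures $\mu$ of mass zero, with $\|g_\eta\|_2\le1$.
\begin{enumerate}
\item[(i)] If $G$ vanishes on Dirac masses, then $|G|\le CV$.
\item[(ii)] If $G$ vanishes on all measures carried by at most two points, and $|D^2G(\eta)[\mu,\mu']|\le\|\mu\|_{-2}\|\mu'\|_{-2}$, then $|G|\le CW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho_x=\rho(\cdot-x)$. Given a point $x$ and a positive measure $\eta'$ of mass $p>0$, put
\[
\bar x=x+p^{-1}\int(z-x)\ind_{|z-x|\le1}\,\eta'(dz).
\]
By Jensen's inequality, $p|\bar x-x|^2\le2\la\eta',\rho_x\ra$. Expanding test functions at $x$ then gives
\begin{equation}\label{eq:bary}
\|\eta'-p\delta_{\bar x}\|_{-2}\le C\la\eta',\rho_x\ra .
\end{equation}
There is a point $x$ with $\la\eta,\rho_x\ra\le V(\eta)$, hence a point $x_*$ with $\|\eta-\delta_{x_*}\|_{-2}\le CV(\eta)$. This proves (i).

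For (ii), take two points $x,y$, and let $Q=\la\eta,\rho_x\wedge\rho_y\ra$. Split $\eta$ according to which of $x$ and $y$ is nearer, and apply \eqref{eq:bary} to both parts. This gives a probability measure $\pi$ carried by two points, with $\|\eta-\pi\|_{-2}\le CQ$. Since $G$ vanishes on every segment $[\delta_{x_*},\delta_z]$, we have $DG(\delta_{x_*})=0$ on measures of mass zero. The segment $[\pi,\eta]$ lies within distance $C(V(\eta)+Q)$ of $\delta_{x_*}$, so
\[
|G(\eta)|=|G(\eta)-G(\pi)|\le CQ\,(V(\eta)+Q).
\]
The infimum $Q_*$ of $Q$ over $x,y$ is at most $V(\eta)$, and thus $|G(\eta)|\le CQ_*V(\eta)$. Finally,
\[
w(x,y,z)\ge\rho(x-y)\,(\rho_x\wedge\rho_y)(z),
\]
because one of the two factors on the right is $\rho^-$ and the other is at most $\rho^+$. Integration gives $W(\eta)\ge V(\eta)Q_*$.
\end{proof}

Fix a site and let $S(y,x)=N\Fit(y,x)$, an antisymmetric function. To a probability measure $\eta$ we associate the probability measure
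\begin{equation}\label{eq:Pi}
\Pi\eta(dy)=\frac{\kappa(u_\eta(y))}{\la\eta,\kappa(u_\eta)\ra}\,\eta(dy),\qquad u_\eta(y)=\int S(y,x)\,\eta(dx).
\end{equation}
Suppose that $\eta=(1-p)\delta_x+p\delta_y$, and write $S=S(y,x)$. Then $u_\eta(x)=-Sp$ and $u_\eta(y)=S(1-p)$. For every real $p$, reduction to a common denominator gives
\begin{equation}\label{eq:Z}
p\,\kappa(S(1-p))+(1-p)\,\kappa(-Sp)=\frac{\kappa(Sp)\,\kappa(S(1-p))}{\kappa(S)}>0 .
\end{equation}
It follows that
\begin{equation}\label{eq:two}
\Pi\eta=(1-k_S(p))\,\delta_x+k_S(p)\,\delta_y,\qquad k_S(p)=\frac{p\,\kappa(S)}{\kappa(Sp)}=\frac{1-e^{-Sp}}{1-e^{-S}},
\end{equation}
with $k_0(p)=p$. In particular, $k_S(1/N)=\alpha(y,x)$.

Given a function $f$, our corrected test function is $F(\eta)=\la\Pi\eta,f\ra$. We extend it to signed measures of total variation at most $3$ by
\[
F(\eta)=\la\eta,f\kappa(u_\eta)\ra\;\chi\big(\la\eta,\kappa(u_\eta)\ra\big).
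\]
Here $\chi\in\iC_c^\infty(\R)$ equals $1/z$ on a compact interval of $(0,\infty)$ which contains the denominators in \eqref{eq:Pi} and the values of \eqref{eq:Z} for $p\in[-1,2]$. Its choice depends only on a bound for $\|S\|_0$. With $\Delta=\delta_y-\delta_x$, we can now define, for every probability measure $\eta$,
\[
H(\eta;x,y)=N\big[F(\eta+\Delta/N)-F(\eta)\big],\qquad
\iR F(\eta)=N\iint c(x,y)H(\eta;x,y)\,\eta(dx)\eta(dy).
\]
For $\eta=\eta^\ell$, the generator reads
\begin{equation}\label{eq:gen}
\begin{aligned}
\iL F(\eta)={}&\frac1\omega\,\iR F(\eta)+\int\eta(dx)\,\frac{\theta(x)}{\eps^2}\int H(\eta;x,x+\eps h)\,m(x,dh)\\
&+\int\eta(dx)\int_{r'\ne r_\ell}N\lambda((r_\ell,x),(r',y))\,H(\eta;x,y)\,\nu(dr',dy).
\end{aligned}
\end{equation}
By \eqref{eq:two}, and since $N\alpha(x,x)=1$ and $N\nabla_y\alpha(y,x)|_{y=x}=\frac{N-1}2\nabla_2\Fit(x,x)$,
\begin{equation}\label{eq:H0}
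H(\delta_x;x,y)=N\alpha(y,x)\,[f(y)-f(x)],\qquad\tfrac12\,a(x):\nabla_y^2H(\delta_x;x,y)\big|_{y=x}=\iA f(x).
\end{equation}

\begin{lemma}\label{lem:Pi}
(i) Let $\eta$ be the empirical distribution of $N$ traits, one of which is $x$. With a constant that depends only on $d$ and a bound for $\|S\|_1$,
\[
C^{-1}\eta\le\Pi\eta\le C\eta,\qquad\|\Pi\eta-\eta\|_{-1}\le CV(\eta),\qquad|H(\eta;x,y)|\le C\|f\|_1\sqrt{\rho(x-y)} .
\]
If $y$ is also one of the traits, then $|H(\eta;x,y)+H(\eta;y,x)|\le C\|f\|_1\,\rho(x-y)$.

(ii) Let $E(\eta;x)$ stand either for $H(\eta;x,y)-H(\delta_x;x,y)$ with $y$ fixed, or for a second derivative in $y$ of this difference, evaluated at $y=x$. With a constant that depends only on $d$ and on bounds for $c$, $S$ and their derivatives,
\[
|\iR F(\eta)|\le C\|f\|_4W(\eta),
\]
\[
\la\eta,|E(\eta;\cdot)|\ra\le C\|f\|_4\sqrt{V(\eta)},\qquad|\la\eta,gE(\eta;\cdot)\ra|\le C\|g\|_2\|f\|_4V(\eta).
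\]
\end{lemma}

\begin{proof}
(i) The first bound is clear. The difference $\la\Pi\eta-\eta,f\ra$ is a bounded multiple of the covariance of $f$ and $\kappa(u_\eta)$ under $\eta$, and
\begin{equation}\label{eq:cov}
|\mathrm{Cov}_\eta(f,g)|=\frac12\Big|\iint[f(x)-f(y)][g(x)-g(y)]\,\eta(dx)\eta(dy)\Big|\le C\|f\|_1\|g\|_1V(\eta).
\end{equation}
This gives the second bound. For the others, let $\eta_s=\eta+s\Delta$, for those $s$ for which it is a probability measure. Let $v=S(\cdot,y)-S(\cdot,x)$, $u_s=u_\eta+sv$ and $I_f(s)=\la\eta_s,f\kappa(u_s)\ra$. Then $\|v\|_0\le C\sqrt{\rho(x-y)}$, and antisymmetry gives $v(x)=v(y)=S(x,y)$. Hence
\begin{align*}
I_f'&=\la\Delta,f\kappa(u_s)\ra+\la\eta_s,f\kappa'(u_s)v\ra=O\big(\|f\|_1\sqrt{\rho(x-y)}\big),\\
I_f''&=2S(x,y)\la\Delta,f\kappa'(u_s)\ra+\la\eta_s,f\kappa''(u_s)v^2\ra=O\big(\|f\|_1\,\rho(x-y)\big).
\end{align*}
The first two derivatives of $F(\eta_s)=I_f(s)/I_1(s)$ satisfy the same bounds, and the claims follow.

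(ii) By Taylor's formula and symmetrization in $(x,y)$, we have $H(\eta;x,y)=\int_0^1DF(\eta+s\Delta/N)[\Delta]\,ds$ and
\[
\iR F(\eta)=\iint c(x,y)\Big\{\frac N2\big(1-e^{-S(y,x)/N}\big)DF(\eta)[\Delta]+\int_0^1(1-s)D^2F\big(\eta+\tfrac sN\Delta\big)[\Delta,\Delta]\,ds\Big\}\eta(dx)\eta(dy).
\]
These expressions are linear in $f$. Apart from $f$, they involve only functions of the traits whose derivatives are bounded independently of $N$. They are built by a fixed number of sums, products, compositions with smooth real functions, integrations against $\eta$, and averages over $s$. Differentiating such an expression in the direction $\mu$ gives the integral against $\mu$ of an expression of the same kind, with one more trait variable. Any such expression, differentiated at most four times in the traits, is bounded by $C\|f\|_4$.

Consequently, $\iR F/(C\|f\|_4)$ satisfies the regularity hypotheses of Lemma~\ref{lem:geom}(ii). At $\eta=(1-p)\delta_x+p\delta_y$, for any $p\in[0,1]$, formula \eqref{eq:two} shows that $\iR F(\eta)$ is a multiple of
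\[
c(x,y)\big[k_S(p+\tfrac1N)-k_S(p)\big]+c(y,x)\big[k_S(p-\tfrac1N)-k_S(p)\big].
\]
This vanishes because $c(x,y)=e^{S/N}c(y,x)$, and the bound on $\iR F$ follows.

The same regularity gives $|E(\eta;x)|\le C\|f\|_4\|\eta-\delta_x\|_{-1}\le C\|f\|_4\la\eta,\sqrt{\rho(\cdot-x)}\ra$, whence the second bound. The third is Lemma~\ref{lem:geom}(i) for $\eta\mapsto\la\eta,gE(\eta;\cdot)\ra$, which vanishes on Dirac masses.
\end{proof}

Let $\Gamma^\ell$ be the sum, over all transitions of patch $\ell$, of the rate times the squared $\|\cdot\|_{-1}$ norm of the increment of $\Pi\eta^\ell$. When a trait $x$ becomes $y$, this squared norm is at most $C\rho(x-y)/N^2$, by Lemma~\ref{lem:Pi}(i). Adding up the three kinds of transitions gives
\begin{equation}\label{eq:Gamma}
\Gamma^\ell\le C\big(1+V(\eta^\ell)/\omega\big).
\end{equation}

\subsection{Proofs of Section~\ref{sec:one}}

\begin{proof}[Proof of Theorem~\ref{th:one}(i)]
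Constants may now depend on $N$, but they depend on the radius $R$ and the tolerance $\zeta$ introduced below only when this is indicated. The symbol $o(1)$ refers to the sequence of parameters, with $R$ fixed. Uniform square integrability gives $\heps\to0$.

\emph{Step 1: localization and smoothing.} Let $\mathbb B_R$ be the closed ball of radius $R$ centered at $0$. Let $\tau_\ell=\tau_\ell^R$ be the first time at which patch $\ell$ contains a trait outside $\mathbb B_R$. Until then, \eqref{eq:cuv} holds with some $L=L(R)$. Apply Proposition~\ref{prop:VW} to the patch continued after $\tau_\ell$ by neutral resampling alone. This gives
\begin{equation}\label{eq:VWloc}
\E[V(\eta^\ell_t);t<\tau_\ell]\le C_R\,\omega,\qquad\E[W(\eta^\ell_t);t<\tau_\ell]\le C_R\,\omega(\omega+\heps).
\end{equation}

Let $\zeta\in(0,1)$. Interpolate between $c$ and the constant $1$ outside $\mathbb B_{R+1}^2$, and then mollify in the traits. We obtain a rate $\tilde c$ with bounded derivatives of all orders, such that $\tilde c\ge1/C_R$, $\|\tilde c\|_1\le C_R$, and $c-\tilde c$ has $\iC^1$ norm at most $\zeta$ on $\mathbb B_R^2$. All these bounds are uniform in $r$. In the rest of this proof, $\Pi$, $F$ and $H$ are built from $\tilde c$, and a tilde marks the other objects built from it. Thus Lemma~\ref{lem:Pi}(i) and \eqref{eq:Gamma} hold with a constant $C_R$, and Lemma~\ref{lem:Pi}(ii) holds for $\tilde\iR$ with a constant $C_{R,\zeta}$.

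Put $c'=c-\tilde c$. Before $\tau_\ell$, symmetrization and Lemma~\ref{lem:Pi}(i) give
\begin{align*}
(\iR-\tilde\iR)F(\eta)&=\frac N2\iint\Big\{[c'(x,y)-c'(y,x)]H(\eta;x,y)+c'(y,x)[H(\eta;x,y)+H(\eta;y,x)]\Big\}\eta(dx)\eta(dy)\\
&=O\big(C_R\,\zeta\,\|f\|_1V(\eta)\big).
\end{align*}
Also, $|b-\tilde b|+|\alpha-\tilde\alpha|\le C_R\zeta$ for traits in $\mathbb B_R$. Insert \eqref{eq:taylor}, \eqref{eq:H0} and the first two bounds of Lemma~\ref{lem:Pi}(ii) into \eqref{eq:gen}. We obtain, for $t<\tau_\ell$,
\begin{equation}\label{eq:rough}
\big|\iL F(\eta^\ell_t)-\la\eta^\ell_t,(\iA+\tilde\iB_{\nu_t})f\ra\big|\le\|f\|_4\,e^\ell_t,
\end{equation}
where, with $V$ and $W$ evaluated at $\eta^\ell_t$,
\[
e^\ell_t=\ind_{t<\tau_\ell}\Big\{C_R\,\zeta\,(1+V/\omega)+C_{R,\zeta}\big(W/\omega+\sqrt V+\heps+1/K\big)\Big\}.
\]
By \eqref{eq:VWloc}, we can let $\zeta\to0$ along the sequence so slowly that $\sup_{\ell,t}\E e^\ell_t\to0$.

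The estimate of the migration term is uniform in the trait of the migrant. So \eqref{eq:rough} remains true if we count only migrants with traits in a given set, and restrict $\nu_t$ accordingly. Finally, since $0\le\tilde\alpha\le1$, we have $\|\tilde\iB_\nu f\|_0\le C\|f\|_0$, and on $\mathbb B_R$
\begin{equation}\label{eq:Btilde}
|\tilde\iB_\nu f-\iB_\nu f|\le\|f\|_0\big(C_R\zeta+C\nu(|x|>R)\big).
\end{equation}

\emph{Step 2: compact containment.} Fix $R'\ge2$ and $R\ge R'^2+2$. Let $g$ be a smooth function of $\log|x|/\log(R-2)$, with values in $[0,1]$, equal to $0$ when this ratio is below $1/2$ and to $1$ when it is above $1$. Then $g=0$ on $\mathbb B_{R'}$ and $g=1$ outside $\mathbb B_{R-2}$. Since $a$ is bounded and $b$ grows at most linearly, $|\iA g|\le C/\log R$. Let also $f$ be smooth, with values in $[0,1]$, equal to $0$ on $\mathbb B_{R-1}$ and to $1$ outside $\mathbb B_R$.

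Consider a patch with $|x_0^\ell|\le R'$. Let $\tau'$ be the first time at which it receives a migrant with trait outside $\mathbb B_{R'}$. For $\psi\in\{f,g\}$, set $Z^\psi_s=\la\Pi\eta^\ell_s,\psi\ra\ind_{s<\tau'}$, so that $Z^\psi_0=0$. Migrants from outside $\mathbb B_{R'}$ can only decrease $Z^\psi$. The others contribute a nonpositive amount to $\tilde\iB\psi$, because $\psi$ vanishes at their trait. Before $\tau_\ell\wedge\tau'$, the drift of $Z^\psi$ is thus at most $\la\eta^\ell,\iA\psi\ra+\|\psi\|_4e^\ell$.

For $t\le T$, let $\Theta=t\wedge\tau_\ell\wedge\tau'\wedge\inf\{s:Z^g_s>1/2\}$. Optional stopping gives
\[
\eP(Z^g_\Theta>1/2)\le C/\log R+o(1).
\]
Before $\Theta$, at least one individual has its trait in $\mathbb B_{R-2}$, and therefore
\[
\la\eta^\ell,|\iA f|\ra\le C_R\,\eta^\ell(|x|\ge R-1)\le C_RV(\eta^\ell).
\]
By \eqref{eq:VWloc}, $\E Z^f_\Theta=o(1)$. On the event $\{\tau_\ell\le t<\tau',\ Z^g_\Theta\le1/2\}$ we have $\Theta=\tau_\ell$ and $Z^f_\Theta\ge1/C_R$. This event consequently has probability $o(1)$. Moreover, $\tau'$ occurs at rate at most $C\nu_s(|x|>R')$. We conclude that, uniformly over all patches,
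\begin{equation}\label{eq:exit}
\eP(\tau^R_\ell\le t)\le\ind_{|x_0^\ell|>R'}+C\int_0^t\frac1K\sum_{\ell'}\eP(\tau^{R'}_{\ell'}\le s)\,ds+\frac C{\log R}+o(1).
\end{equation}
Let $q(t)=\lim_{R\to\infty}\limsup K^{-1}\sum_\ell\eP(\tau_\ell^R\le t)$. Average \eqref{eq:exit} over $\ell$, pass to the upper limit, and let $R\to\infty$ and then $R'\to\infty$. Since the measures $\nu_0$ are tight, we get $q(t)\le C\int_0^tq(s)\,ds$, so $q=0$. Applying \eqref{eq:exit} once more to the patches $\ell_j$, we arrive at
\begin{equation}\label{eq:contain}
\lim_{R\to\infty}\limsup\Big(\E Q_R+\sum_{j}\eP(\tau^R_{\ell_j}\le T)\Big)=0,\qquad Q_R:=\frac1K\sum_\ell\ind_{\tau^R_\ell\le T}.
\end{equation}

\emph{Step 3: the global distribution.} Fix $\test\in\iC_c^\infty(\iX)$, write $\test_\ell=\test(r_\ell,\cdot)$, and set
\[
Y_t=\frac1K\sum_\ell\la\Pi\eta^\ell_{t\wedge\tau_\ell},\test_\ell\ra .
\]
By \eqref{eq:Gamma} and \eqref{eq:VWloc}, the martingale part of $Y$ has second moment at most $C_R/K$. By \eqref{eq:rough} and \eqref{eq:Btilde}, its drift differs from $\la\nu_t,(\iA+\iB_{\nu_t})\test\ra$ by at most $CQ_R$, plus a term of expectation $o(1)$.

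We now compare $Y_t$ with $\la\nu_t,\test\ra$, uniformly in time. Let
\[
v^\ell_t=\la\Pi\eta^\ell_t,\test_\ell^2\ra-\la\Pi\eta^\ell_t,\test_\ell\ra^2,\qquad\bar v_t=\frac1K\sum_\ell v^\ell_t\,\ind_{t<\tau_\ell}.
\]
Since $\iL(F^2)\ge2F\iL F$, the drift of $v^\ell_{t\wedge\tau_\ell}$ is at most $C(1+e^\ell_t)$. The average of the martingale parts again has second moment at most $C_R/K$. The increments of $v^\ell_t\ind_{t<\tau_\ell}$ are bounded above by those of $v^\ell_{t\wedge\tau_\ell}$. It follows that
\[
\sup_{s\le t\le T}\big(\bar v_t-\bar v_s-C(t-s)\big)_+\to0\quad\text{in probability}.
\]
For fixed $s$, we have $\E\bar v_s\le C_R\omega$ by \eqref{eq:VWloc}. Using a finite grid of arbitrarily small mesh, we deduce that $\sup_{t\le T}\bar v_t\to0$ in probability. Now $\eta\le C_R\Pi\eta$ implies $\la\eta^\ell_t-\Pi\eta^\ell_t,\test_\ell\ra^2\le C_Rv^\ell_t$, so that
\[
|Y_t-\la\nu_t,\test\ra|\le C_R\sqrt{\bar v_t}+CQ_R .
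\]
Letting $R\to\infty$ and using \eqref{eq:contain}, we obtain
\[
\sup_{t\le T}\Big|\la\nu_t-\nu_0,\test\ra-\int_0^t\la\nu_s,(\iA+\iB_{\nu_s})\test\ra\,ds\Big|\to0\quad\text{in probability}.
\]
The integrand is a bounded continuous function of $\nu_s$, and $\sup_{t\le T}\nu_t(|x|>R)\le Q_R$. Hence the processes $\nu$ are tight, and their limit points are continuous solutions of \eqref{eq:xi}. By uniqueness, $\nu\to\xi$ in probability, uniformly on $[0,T]$.

\emph{Step 4: the dominant traits.} Let $\ell=\ell_j$ and $D=D^\ell$. When $V(\eta^\ell_t)\le\sqrt\omega$ and $\omega$ is small, all traits of the patch lie within $C\omega^{1/4}$ of $D_t$. This is the case at time $0$ and at every jump time of $D$. At a fixed time, it is the case with probability tending to $1$, by \eqref{eq:VWloc} and \eqref{eq:contain}. This proves the last assertion of (i).

To prove tightness, fix $h>0$, and let $s_0=0$ and $s_{k+1}=\inf\{t>s_k:|D_t-D_{s_k}|>h\}$. With $f=\rho(\cdot-D_{s_k})$, the nonnegative process $\la\Pi\eta^\ell,f\ra$ is $o(1)$ at time $s_k$, and at least $h^2/(1+h^2)-o(1)$ at time $s_{k+1}$. Before $\tau_\ell$, its drift is at most $C_R+Ce^\ell$. Optional stopping gives, uniformly in $k$,
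\[
\eP\big(s_{k+1}\le(s_k+u)\wedge T\big)\le C_{R,h}\,u+o(1)+\eP(\tau_\ell^R\le T).
\]
By \eqref{eq:contain}, the upper limit of the supremum over $k$ of the left-hand side tends to $0$ as $u\to0$, for every horizon $T$. This controls in probability both the number of the $s_k$ in a bounded interval and their smallest spacing \cite[Section 3.8]{EK86}. It therefore controls the Skorohod modulus of $D$. Together with \eqref{eq:contain}, this shows that $D$ is tight.

Finally, let $f_1,\dots,f_J\in\iC_c^\infty(\R^d)\cup\{1\}$, and stop the process $\prod_j\la\Pi\eta^{\ell_j}_t,f_j\ra$ at $\min_j\tau_{\ell_j}$. Two patches never jump together, so its drift is given by the Leibniz rule, \eqref{eq:rough} and \eqref{eq:Btilde}. At each fixed time, $\eta^{\ell_j}_t$ and $\Pi\eta^{\ell_j}_t$ may be replaced by the Dirac mass at $D^{\ell_j}_t$, and $\nu_t$ by $\xi_t$, with an error that vanishes in probability. Pass to the limit, and then let $R\to\infty$. Every limit point of $(D^{\ell_j})_{j\le J}$ solves the martingale problem, on product test functions, for the sum of the generators $\iA+\iB_{\xi_t}$ at the sites $r^j$. Its law is thus that of $(X^1,\dots,X^J)$ \cite[Section 4.10]{EK86}. These processes are independent and have no fixed jump times, so they have no common jump. Since $\xi$ is continuous, the convergence holds in the Skorohod space of the product.
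\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}(ii)]
We first record two estimates, valid under either of our two assumptions. The resampling drift of the uncorrected function $\la\eta,f\ra$ is
\[
\frac N{2\omega}\iint[c(x,y)-c(y,x)]\,[f(y)-f(x)]\,\eta(dx)\eta(dy)=O\big(\|f\|_1V(\eta)/\omega\big).
\]
With \eqref{eq:taylor}, this gives
\begin{equation}\label{eq:neutral}
\iL\la\eta^\ell,f\ra=\la\eta^\ell,\iN_\nu f\ra+\|f\|_3\,O\big(V(\eta^\ell)/\omega+\heps+1/K\big).
\end{equation}
Next, $\nabla^2\rho=2I+O(\rho)$, so the mutation drift of $V$ is $2(1-1/N)\la\eta^\ell,\tr a\ra+O(V+\heps)$. Its migration drift is at least $-CV$. By \eqref{eq:crude},
\begin{equation}\label{eq:Vlow}
\iL V(\eta^\ell)\ge\la\eta^\ell,\tr a\ra-C(1+1/\omega)V(\eta^\ell)-C\heps .
\end{equation}

Suppose that $\omega\ge\omega_0>0$ along a subsequence. In case (a), \eqref{eq:Vlow} implies that $\int_0^T\E\la\eta^{\ell_1}_s,\tr a\ra\,ds\to0$. On the other hand, \eqref{eq:neutral} gives $\E\la\eta^{\ell_1}_s,\rho(\cdot-x_0^{\ell_1})\ra\le Cs$. Since $a$ is continuous and $\tr a(r^1,x^1)>0$, these two facts are contradictory.

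In case (b), the last assertion of Proposition~\ref{prop:VW} gives $\E V(\eta^\ell_t)\le Ct$ on $[0,T]$, with $C$ depending on $\omega_0$. Average \eqref{eq:neutral} over the patches, take expectations and pass to the limit. We find
\[
\la\xi_t-\xi_0,\test\ra=\int_0^t\la\xi_s,\iN_{\xi_s}\test\ra\,ds+O(t^2).
\]
Comparing the derivative at $t=0$ with \eqref{eq:xi} shows that selection does not act on $\xi_0$, a contradiction.
\end{proof}

\subsection{Proofs of Section~\ref{sec:rate}}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Here $\Pi$ is built from $c$ itself, and all constants are independent of $N$. Proposition~\ref{prop:VW} applies to every patch, and gives the first bound in \eqref{eq:global}. Set
\[
\pi^\ell_t=\delta_{r_\ell}\otimes\Pi\eta^\ell_t,\qquad\Xi_t=\frac1K\sum_\ell\pi^\ell_t .
\]
Then $\Xi_0=\nu_0$, and $\E\|\Xi_t-\nu_t\|_{-1}\le C\omega$ by Lemma~\ref{lem:Pi}(i).

\emph{Step 1: the generator.} Insert \eqref{eq:taylor} and \eqref{eq:H0} into \eqref{eq:gen}. Use the first and third bounds of Lemma~\ref{lem:Pi}(ii), taking for $g$ the entries of $a$ and the functions $N\lambda((r_\ell,\cdot),(r',y))$. This gives
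\[
\big|\iL\la\Pi\eta^\ell,f\ra-\la\eta^\ell,(\iA+\iB_\nu)f\ra\big|\le C\|f\|_4\big(W(\eta^\ell)/\omega+V(\eta^\ell)+\heps+1/K\big).
\]
By Lemma~\ref{lem:Pi}(i), replacing $\eta^\ell$ with $\Pi\eta^\ell$ and $\nu$ with $\Xi$ costs at most $C\|f\|_3(V(\eta^\ell)+\|\Xi-\nu\|_{-1})$. In view of Proposition~\ref{prop:VW} and \eqref{eq:Gamma}, there are processes $e^\ell$, not depending on the test function $\psi$, such that
\begin{equation}\label{eq:key}
\big|\iL\la\pi^\ell,\psi\ra-\la\pi^\ell,(\iA+\iB_\Xi)\psi\ra\big|\le\|\psi\|_4\,e^\ell,\qquad\E e^\ell_t\le C\iE,\qquad\E\Gamma^\ell_t\le C .
\end{equation}

\emph{Step 2: regularity of the limiting flow.} Write $\|\cdot\|$ for $\|\cdot\|_{-4}$. Differentiation of the stochastic flow \cite{Kun90} gives $\|P_t\test\|_4\le C\|\test\|_4$ for $t\le T$. Define
\[
\iB^\dagger_\mu\test(r',y)=\int\Lambda(r,x,r',y)[\test(r,y)-\test(r,x)]\,\mu(dr,dx),
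\]
so that $\la\mu,\iB_{\mu'}\test\ra=\la\mu',\iB^\dagger_\mu\test\ra$. The derivatives of $\Lambda=N\lambda\,\kappa(S)/\kappa(S/N)$ are bounded independently of $N$. Therefore
\begin{equation}\label{eq:B}
\|\iB_\mu\test\|_4+\|\iB^\dagger_\mu\test\|_4\le C\|\mu\|\,\|\test\|_4 .
\end{equation}
Let $\mu_u$ and $\mu'_u$, $u\ge s$, be the solutions of \eqref{eq:xi} started at time $s$ from probability measures $\mu$ and $\mu'$. Put $d_u=\mu'_u-\mu_u$. We have
\[
\la\mu'_u,\iB_{\mu'_u}\test\ra-\la\mu_u,\iB_{\mu_u}\test\ra=\la d_u,(\iB_{\mu_u}+\iB^\dagger_{\mu_u})\test\ra+\la d_u,\iB_{d_u}\test\ra .
\]
Since $\|d_u\|\le2$, formulas \eqref{eq:mild} and \eqref{eq:B} and Gronwall's lemma give $\|d_u\|\le C\|d_s\|$. For fixed $t$, the linear equation
\[
\test_u=P_{t-u}\test+\int_u^tP_{v-u}(\iB_{\mu_v}+\iB^\dagger_{\mu_v})\test_v\,dv
\]
is solved by iteration, with $\|\test_u\|_4\le C\|\test\|_4$. Variation of constants yields
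\begin{equation}\label{eq:lin}
\la d_t,\test\ra=\la d_s,\test_s\ra+\int_s^t\la d_u,\iB_{d_u}\test_u\ra\,du=\la d_s,\test_s\ra+O\big(\|\test\|_4\|d_s\|^2\big),
\end{equation}
where $\test_s$ does not depend on $\mu'$.

Next, let $g^j_s(\mu)(x)$ be the expectation of $\prod_{i:\,t_i\ge s}f_{ji}(X_{t_i})$, where $X$ is the process at site $r_{\ell_j}$, driven by $(\mu_u)$ and started from $x$ at time $s$. This function is obtained from the constant $1$ by alternately multiplying by the $f_{ji}$ and applying the propagators of $\iA+\iB_{\mu_u}$. Let $G_{s,u}$ be the product of these operators over the time interval $[s,u)$, and let $G'_{s,u}$ be its analogue for $\mu'$. They are bounded for $\|\cdot\|_4$. Duhamel's formula and \eqref{eq:B} show that $G'_{s,u}-G_{s,u}$ has operator norm at most $C\|d_s\|$, and that
\[
g^j_s(\mu')-g^j_s(\mu)=\int_s^{t_n}G'_{s,u}\,\iB_{d_u}\,g^j_u(\mu_u)\,du .
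\]
In particular, $\|g^j_s(\mu')-g^j_s(\mu)\|_4\le C\|d_s\|$. Integrate this identity against a probability measure $\pi$ at site $r_{\ell_j}$, and replace $G'$ with $G$, at a cost $O(\|d_s\|^2)$. The integrand becomes $\la d_u,\iB^\dagger_{\pi G_{s,u}}g^j_u(\mu_u)\ra$, to which \eqref{eq:lin} applies. Hence
\begin{equation}\label{eq:lin2}
\la\pi,g^j_s(\mu')-g^j_s(\mu)\ra=\la d_s,\psi\ra+O(\|d_s\|^2),
\end{equation}
for a function $\psi$ which does not depend on $\mu'$ and satisfies $\|\psi\|_4\le C$.

\emph{Step 3: expansion along the flow.} Let $U(s,\mu,\pi_1,\dots,\pi_J)$ be one of the two functions
\[
\la\mu_t,\test\ra\quad(s\le t),\qquad\qquad\prod_{j=1}^J\la\pi_j,g^j_s(\mu)\ra .
\]
By \eqref{eq:lin} and \eqref{eq:lin2}, at each point there are functions $\psi_0,\dots,\psi_J$, with $\|\psi_j\|_4\le C$, such that the increments of $U$ at fixed $s$ satisfy
\begin{equation}\label{eq:U}
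\Delta U=\la\Delta\mu,\psi_0\ra+\sum_j\la\Delta\pi_j,\psi_j\ra+O\Big(\|\Delta\mu\|^2+\|\Delta\mu\|\sum_j\|\Delta\pi_j\|+\sum_{j\ne k}\|\Delta\pi_j\|\,\|\Delta\pi_k\|\Big).
\end{equation}
There is no term $\|\Delta\pi_j\|^2$, because $U$ is affine in each $\pi_j$.

Between the times $t_i$, the function $U$ is constant along the deterministic flow in which $\mu$ follows \eqref{eq:xi} and each $\pi_j$ follows the forward equation of $\iA+\iB_{\mu_u}$. This flow is Lipschitz in time for $\|\cdot\|$. By \eqref{eq:U}, $U$ is therefore Lipschitz in $s$ on these intervals, with left derivative
\[
\partial_sU=-\la\mu,(\iA+\iB_\mu)\psi_0\ra-\sum_j\la\pi_j,(\iA+\iB_\mu)\psi_j\ra .
\]
Now consider $U_s=U(s,\Xi_s,\pi^{\ell_1}_s,\dots,\pi^{\ell_J}_s)$. A transition of patch $\ell$ changes no $\pi^{\ell'}$ with $\ell'\ne\ell$, and it changes $\Xi$ by $\Delta\pi^\ell/K$. By \eqref{eq:key} and \eqref{eq:U}, the drift of $U_s$ is bounded in absolute value by
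\[
C\Big(\frac1K\sum_\ell e^\ell_s+\sum_je^{\ell_j}_s+\frac1{K^2}\sum_\ell\Gamma^\ell_s+\frac1K\sum_j\Gamma^{\ell_j}_s\Big),
\]
and this quantity has expectation at most $C\iE$.

For the first choice of $U$, we have $U_0=\la\xi_t,\test\ra$ and $U_t=\la\Xi_t,\test\ra$. Its jumps are bounded by $C\|\Delta\Xi\|$, so its martingale part has second moment at most $CK^{-2}\sum_\ell\int_0^t\E\Gamma^\ell_s\,ds\le C/K$. Since $\E\|\Xi_t-\nu_t\|\le C\omega$, this proves \eqref{eq:global}.

For the second choice, $U_0$ is the second term in \eqref{eq:local}, and $U_{t_n+}=1$. At the times $t_i$, Lemma~\ref{lem:Pi}(i) and \eqref{eq:cov} give
\[
U_{t_i}=U_{t_i+}\prod_j\la\eta^{\ell_j}_{t_i},f_{ji}\ra+O\Big(\sum_jV(\eta^{\ell_j}_{t_i})\Big).
\]
Thus the expectation of $U_s\prod_{i:\,t_i<s}\prod_j\la\eta^{\ell_j}_{t_i},f_{ji}\ra$ changes by $O(\iE)$ on each of the $n$ intervals, and by $O(\omega)$ at each $t_i$. This proves \eqref{eq:local}.
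\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We take $d=1$, any fixed $N$, and rates that do not depend on the positions.

\emph{The term $\gamma\eps^2$.} Let $\lambda=0$, $\theta=1$, $h=\pm1$ with equal probabilities, and $c(x,y)=e^{\sin(y-x)/N}$. Start all traits at $0$. Then $b=1-1/N$. Take $f=\sin$. By \eqref{eq:neutral} and $\E V\le C\omega$, we have $\E\la\nu_s,f''\ra=O(s)$. Using \eqref{eq:neutral} again, now with $\E V(\eta^\ell_s)\le Cs$, we get
\[
\E\la\nu_t,f\ra=t\,O\big(t+t/\omega+\eps+1/K\big),\qquad\text{whereas}\qquad\la\xi_t,f\ra=bt+O(t^2).
\]
Choosing for $t$ a small constant multiple of $\omega$ gives the claim.

\emph{The term $\eps$.} Let $\lambda=0$ and $c=\theta=1$, and let $m$ be a fixed centered law with compact support and third moment $m_3\ne0$. Start all traits at $0$. Resampling does not affect the expectation of $\la\nu_t,f\ra$, so
\[
\E\la\nu_t,e^{ix}\ra=\exp\Big(\frac t{\eps^2}\int(e^{i\eps h}-1)\,m(dh)\Big)=e^{-at/2}\Big(1-\frac{itm_3}6\,\eps+O(\eps^2)\Big).
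\]
Since $\la\xi_t,e^{ix}\ra=e^{-at/2}$, the test function $\sin$ gives the claim.

\emph{The term $1/K$.} Let $\theta=0$ and $c=1$, and choose $\lambda$ smooth with $N\lambda(0,1)=1$ and $\lambda(1,0)=0$. Start $\lfloor K/2\rfloor$ patches at trait $1$ and the others at $0$. Let $p^\ell$ and $p$ be the frequencies of trait $1$ in patch $\ell$ and in the whole population. Resampling gives no drift to $p$. Migration increases it by $1/(NK)$ at rate $NKZ$, where
\[
Z=\frac1{K^2}\sum_{\ell\ne\ell'}(1-p^\ell)p^{\ell'}\in\Big[p(1-p)-\frac1{4K},\ p(1-p)\Big].
\]
Equation \eqref{eq:xi} reduces to the logistic equation, whose flow from time $s$ to time $T$ is
\[
u(s,p)=\frac{pe^{T-s}}{1-p+pe^{T-s}} .
\]
This function is increasing and concave in $p$, and $\partial_p^2u\le-2c_2<0$ for $s\le T/2$. The drift of $u(s,p_s)$ is thus nonpositive, and it is at most $-c_2Z_s/(NK)$ for $s\le T/2$. By the last bound in \eqref{eq:global}, $\E Z_s$ is bounded away from $0$ on $[0,T]$ when $\iE$ is small. Hence $\E p_T\le u(0,p_0)-c_0/K$.
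\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:N}]
The coefficients of Section~\ref{sec:model} are $b=\frac12(1-\frac1N)\,a\nabla_2S$ and $\Lambda=\lambda_0\,\kappa(S)/\kappa(S/N)$. They differ from those of the corollary by $O(1/N)$, uniformly. So \eqref{eq:key} holds for the new coefficients, with $e^\ell+C/N$ in place of $e^\ell$. Steps 2 and 3 of the proof of Theorem~\ref{th:rate} use nothing about the coefficients except \eqref{eq:key} and bounds on their derivatives, and they apply unchanged.
\end{proof}

\end{document}
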